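\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\VV}{\mathcal V}
\newcommand{\RR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{When is the Milnor fiber of an arrangement $1$-formal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the Milnor fiber $F$ of a complex hyperplane arrangement to be $1$-formal: each monodromy eigenspace $H^1(F;\C)_\lambda$ with $\lambda\neq1$ must be pulled back from an affine curve. Failure of $1$-formality is always detected both by a triple Massey product and by the tangent cone formula. As an application, the Milnor fiber of a complex reflection arrangement is $1$-formal except for the family $\A(3j,3j,3)$. In particular, the Milnor fibers of the braid arrangement $A_3$ and of the Hessian arrangement are formal, which answers two questions of Suciu.
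\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be a central arrangement of $n$ hyperplanes in $\C^\ell$, defined by a product of linear forms $Q=\prod_{H\in\A}\ell_H$. Its Milnor fiber is $F=\{Q=1\}$, with monodromy $h(z)=e^{2\pi i/n}z$. Cohomology has complex coefficients. We write $H^1(F)_\lambda$ for the $\lambda$-eigenspace of $h^*$, and $e_N$ for its dimension when $\lambda$ has order $N$. One has $e_1=n-1$. Let $\Delta(t)$ be the characteristic polynomial of $h^*$ on $\bigoplus_{\lambda\ne1}H^1(F)_\lambda$.

If $\A$ has rank at most $2$, then $F$ has the homotopy type of a graph and is formal. \emph{We assume throughout that $\A$ has rank at least $3$.} In rank $3$, $F$ has the homotopy type of a $2$-complex, so it is $1$-formal if and only if it is formal \cite{Mc}.

\subsection*{Previous results}
Papadima and Suciu \cite{PS09} asked whether $F$ is always $1$-formal. There is one known sufficient condition in each direction.
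\begin{itemize}
\item If $\Delta=1$, then $F$ is $1$-formal (Dimca--Papadima \cite{DP}).
\item If $\A$ supports two distinct reduced $3$-multinets, one of which has a base point of multiplicity one, then $F$ is not $1$-formal (Suciu \cite[Thm.~1.1]{Su26}). This covers the monomial arrangements $\A(3j,3j,3)$. The case $j=1$ is due to Zuber \cite{Zu}.
\end{itemize}
Among the cases left open in \cite{Su26} are the braid arrangement $A_3$, the Hessian arrangement, and $\A(m,m,3)$ with $3\nmid m$. The case of $A_3$ is still listed as open in \cite{Su26b}, dated November 2026.

\subsection*{New results}
Our main theorem replaces the two sufficient conditions by a characterization. The jump loci in (c) are recalled in Section~\ref{sec:tools}.

\begin{thm}\label{A}
The following are equivalent.
\begin{enumerate}
\item[(a)] $F$ is $1$-formal.
\item[(b)] For all $a,b\in H^1(F)$ with $a\cup b=0$, the Massey product $\langle a,a,b\rangle$ contains $0$.
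\item[(c)] $\TC_1(\VV^1_s(F))=\RR^1_s(F)$ for all $s\ge1$.
\item[(d)] For each eigenvalue $\lambda\ne1$ there is a morphism $f\colon F\to S$ to a smooth affine curve such that $H^1(F)_\lambda\subseteq f^*H^1(S)$.
\end{enumerate}
\end{thm}

Thus complex Massey products always detect the failure of $1$-formality; compare the closing problem of \cite{Su26}. The implication (c)$\Rightarrow$(a) answers the question in \cite[Problem~7.9]{Su16}, with the tangent cone formula understood in all depths $s$.

The criterion has numerical consequences. Put
\[
P_k(t)=(1+t+\dots+t^{k-1})^{k-2}.
\]
Call a $k$-multinet \emph{uniform} if all its multiplicities are congruent to $1$ modulo $k$. Nets and reduced multinets are uniform.

\begin{thm}\label{B}
\begin{enumerate}
\item If $F$ is $1$-formal, then $\Delta$ divides $P_3$, $P_4$ or $P_5$. In particular, $F$ is not $1$-formal whenever $e_3\ge2$.
\item Suppose that $\A$ supports a uniform $k$-multinet. Then $F$ is $1$-formal if and only if
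\[
b_1(F)=n-1+(k-1)(k-2).
\]
For $k=3$ this is equivalent to $e_3=1$.
\item If $\A$ supports two uniform multinets with different partitions, then $F$ is not $1$-formal.
\end{enumerate}
\end{thm}

The hypothesis of \cite[Thm.~1.1]{Su26} implies $e_3\ge2$, and part (1) shows that this inequality suffices with no multinet hypothesis. Part (3) answers affirmatively the question in \cite[\S7]{Su26} about multiplicities congruent to $1$ modulo $3$.

Let $\beta_p(\A)$ be the Aomoto--Betti number: the dimension of the first cohomology of the Orlik--Solomon algebra over $\mathbb F_p$, with respect to multiplication by the sum of the generators. It depends only on the intersection lattice.

\begin{thm}\label{C}
\begin{enumerate}
\item The Milnor fiber of an essential complex reflection arrangement fails to be $1$-formal if and only if the arrangement is $\A(3j,3j,3)$ for some $j\ge1$. In particular, the Milnor fibers of the braid arrangement $A_3=\A(2,2,3)$, of $\A(m,m,3)$ with $3\nmid m$, and of the Hessian arrangement are formal.
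\item Suppose that no flat of codimension two has multiplicity in $\{6,9,12,\dots\}$. If $\beta_3(\A)=1$, then $F$ is $1$-formal.
\item Suppose that all flats of codimension two have multiplicity at most $3$. Then $F$ is $1$-formal if and only if $\beta_3(\A)\le1$.
\end{enumerate}
\end{thm}

In Theorem~\ref{C}, the non-formality assertions are due to Zuber and Suciu. The new content is $1$-formality in the presence of non-trivial monodromy. We do not decide whether some arrangement with $e_3\le1$ violates (d), and we do not treat full formality in rank at least $4$.

\subsection*{Method}
We work on an equivariant compactification of $F$. For a holomorphic $1$-form $\alpha$ that is an eigenvector of the monodromy, vanishing of $\langle\alpha,\alpha,\bar\alpha\rangle$ forces a fibration with a whole fiber at infinity. Given enough such fibrations, an explicit change of variables makes the Malcev Lie algebra of $\pi_1(F)$ quadratic.

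To limit the number of fibrations we use Langer's inequality. The preprint \cite{Eig} uses Hirzebruch's inequality to prove that the eigenvalues of $h^*$ on $H^1(F)$ have order at most five. We need a version of that result for pairs of forms (Proposition~\ref{pair}), which we prove in full. We claim no novelty for the bound on the orders.

\section{Quoted results}\label{sec:tools}

\noindent\textbf{(T1) The Gysin model} (Morgan \cite{Mo}).
Let $X$ be a smooth connected projective surface and $D=\bigcup_{i\in I}D_i$ a simple normal crossing divisor. Then $X\setminus D$ has a finite-dimensional commutative differential graded model $A$ over $\C$, with $A^0=\C$ and
\[
A^1=H^1(X)\oplus\bigoplus_i\C\epsilon_i,\qquad
A^2=H^2(X)\oplus\bigoplus_iH^1(D_i)\epsilon_i\oplus\bigoplus_{i<l}H^0(D_i\cap D_l)\epsilon_i\epsilon_l.
\]
The differential vanishes on the subalgebra $H^*(X)$, and $d\epsilon_i=[D_i]$. For $a\in H^1(X)$ one has $a\cdot\epsilon_i=(a|_{D_i})\epsilon_i$. The product of $\epsilon_i$ and $\epsilon_l$ is the element $1$ of the corresponding summand.

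\medskip\noindent\textbf{(T2) Holonomy.}
Let $A$ be a finite-dimensional commutative differential graded algebra with $A^0=\C$. For a Lie algebra $\g$, set
\[
\Flat(A,\g)=\{\omega\in A^1\otimes\g : d\omega+\tfrac12[\omega,\omega]=0\},
\]
where $[a\otimes x,b\otimes y]=ab\otimes[x,y]$. This functor of $\g$ is represented by the \emph{holonomy Lie algebra} $\h(A)$. It is the free Lie algebra on $(A^1)^*$, modulo the relations saying that the tautological element is flat.

If $A$ is a model of a space, then the Malcev Lie algebra of its fundamental group is the lower central series completion of $\h(A)$ \cite[Thm.~3.1]{BMPP}. The space is $1$-formal if and only if this Malcev Lie algebra is the completion of a quadratic Lie algebra, and this may be checked over $\C$ \cite{PS09}. Since $\h(H^*(A))$ is quadratic, an isomorphism $\h(A)\cong\h(H^*(A))$ implies $1$-formality. This way of using Gysin models goes back to Bezrukavnikov \cite{Be}; see also \cite{BMPP}.

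\medskip\noindent\textbf{(T3) Jump loci.}
Let $Z$ be a smooth connected quasi-projective variety. Set
\begin{align*}
\VV^1_s(Z)&=\{\rho\in\Hom(\pi_1Z,\C^*):\dim H^1(Z,\C_\rho)\ge s\},\\
\RR^1_s(Z)&=\{a\in H^1(Z):\dim H^1(H^*(Z),a\cup{-})\ge s\},
\end{align*}
and write $\TC_1$ for the tangent cone at the trivial character. If $Z$ is $1$-formal, then $\TC_1(\VV^1_s)=\RR^1_s$ for all $s$ \cite{DPS}. In general, $\VV^1_s$ is a finite union of translated subtori \cite{BW}.

Call $f\colon Z\to S$ \emph{admissible} if it is a surjective morphism with connected general fiber onto a smooth curve with $\chi(S)<0$. By Arapura \cite[\S V]{Ar}, the positive-dimensional components of $\VV^1_1$ through $1$ are exactly the tori $f^*\Hom(\pi_1S,\C^*)$ with $f$ admissible. Such a torus has dimension $b_1(S)$, and at its general point $\dim H^1(Z,\C_\rho)=-\chi(S)$.

\medskip\noindent\textbf{(T4) Langer's inequality} \cite[Prop.~11.3.1]{La}.
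Consider $n$ lines in $\PP^2$ whose intersection points $p$ have multiplicities $m_p\le 2n/3$. Then $\sum_pm_p\ge n(n+3)/3$.

\medskip\noindent\textbf{(T5) Zariski's lemma} \cite[III.8.2]{BHPV}.
By a \emph{fibration} we mean a morphism with connected fibers from a smooth projective surface onto a smooth curve. An irreducible curve is \emph{vertical} if it lies in a fiber, and \emph{horizontal} otherwise. A complex linear combination of vertical curves that is orthogonal to all vertical curves is a linear combination of whole fibers.

\medskip\noindent\textbf{(T6) Multinets} (Falk--Yuzvinsky \cite{FY}).
A $k$-multinet, $k\ge3$, is a partition $\A=\A_1\sqcup\dots\sqcup\A_k$ with positive integer multiplicities $w_H$, satisfying incidence conditions in codimension two. It is \emph{reduced} if all $w_H=1$. We use only the following fact, for $\ell=3$. After the multiplicities are divided by their greatest common divisor, the forms $Q_j=\prod_{H\in\A_j}\ell_H^{w_H}$ belong to one pencil, whose general member is irreducible.

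\section{An equivariant compactification}

By the Lefschetz-type theorem of Hamm and L\^e, intersecting with a generic $3$-dimensional linear subspace preserves $\pi_1(F)$, compatibly with the monodromy. It also preserves the flats of codimension two, and hence the multinets. Until Section~\ref{sec:proofs} we take $\ell=3$. We regard $\A$ as a set of $n$ lines in $\PP^2$, not all concurrent. The letter $p$ denotes an intersection point, and $m_p\ge2$ its multiplicity.

Let $Y$ be the blow-up of $\PP^2$ at all the intersection points, including the double points. Write $E_p$ for the exceptional curves and $\widetilde L$ for the strict transforms of the lines. The surface $F$ is an unramified cover of the complement of these curves, with group $\mu_n=\langle h\rangle$. Let $X_0$ be the normalization of $Y$ in the function field of $F$.

The surface $X_0$ is smooth except possibly over the crossings $\widetilde L\cap E_p$. Near a crossing it is the normalization of $t^n=xy^{m_p}$. This is a toric surface with a single point over the crossing, and $\mu_n$ acts on it through the torus. Its minimal resolution is toric, and the exceptional locus is a possibly empty chain of invariant rational curves.

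Let $X$ be the minimal resolution of $X_0$, and $\pi\colon X\to Y$ the projection. Then $D=X\setminus F=\bigcup_{i\in I}D_i$ is a simple normal crossing divisor. Its components are the following.
\begin{itemize}
\item There is one rational curve over each $\widetilde L$, along which $\pi$ is totally ramified.
\item There are the rational curves in the chains.
\item There is one curve $C_p$ over each $E_p$. It is a cyclic cover of degree $\gcd(n,m_p)$, totally ramified at the $m_p$ crossings and unramified elsewhere.
\end{itemize}
In particular, $h$ preserves every $D_i$.

Consider a cyclic cover of $\PP^1$ that is totally ramified at $m$ points and unramified elsewhere. By an Euler characteristic count, each non-trivial character of the group occurs in its $H^1$ with multiplicity $m-2$, and the trivial character does not occur. Hence
\begin{equation}\label{local}
\text{the characteristic polynomial of $h^*$ on $H^1(C_p)$ divides $P_{m_p}$.}
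\end{equation}

Put $V=H^1(X)$. The first part of the next lemma is known \cite[Thm.~4.1]{DP}.

\begin{lemma}\label{coh}
Restriction identifies $V=W_1H^1(F)$ with $\bigoplus_{\lambda\ne1}H^1(F)_\lambda$. The invariant subspace $H^2(X)^h$ is spanned by the classes $[D_i]$. It is the orthogonal direct sum of $\pi^*H^2(Y)$ and the span of the curves in the chains.
\end{lemma}

\begin{proof}
The chains are negative definite trees of rational curves. So $H^1(X)=H^1(X_0)$, and $H^2(X)$ is the orthogonal direct sum of $H^2(X_0)$ and the span of these curves. Moreover $H^*(X_0)^h=H^*(Y)$. Since $H^2(Y)$ is spanned by the $\widetilde L$ and the $E_p$, the assertions on $H^2$ follow. We also get $V^h=H^1(Y)=0$. Finally, in the equivariant exact sequence
\[
0\to V\to H^1(F)\to\bigoplus_iH^0(D_i),
\]
the action on the last term is trivial.
\end{proof}

For a holomorphic $1$-form $\alpha$ on $X$, consider the real class
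\[
\eta_\alpha=[\sqrt{-1}\,\alpha\wedge\bar\alpha]\in H^2(X).
\]
It is non-zero if $\alpha\ne0$. For an irreducible curve $C$ we have $\eta_\alpha\cdot C\ge0$, with equality if and only if $\alpha$ pulls back to zero on the normalization of $C$. For a second holomorphic form $\beta$, we have $\eta_\alpha\cdot\eta_\beta=\int_X\alpha\wedge\beta\wedge\overline{\alpha\wedge\beta}$. Therefore
\begin{equation}\label{wedge}
\eta_\alpha\cdot\eta_\beta=0\iff\alpha\wedge\beta=0.
\end{equation}

An \emph{eigenform} is a non-zero holomorphic $1$-form on $X$ that is an eigenvector of $h^*$. If $\alpha$ is an eigenform, then $\eta_\alpha$ is invariant, so it is a linear combination of the $[D_i]$. In particular, $\alpha\cup\bar\alpha=0$ in $H^2(F)$, as observed by Zuber \cite{Zu}.

\section{Eigenforms and points of small multiplicity}

For an eigenform $\alpha$, let $B(\alpha)=\{p:\alpha|_{C_p}\ne0\}$. By \eqref{local}, each $p\in B(\alpha)$ has $m_p\ge3$, and the order of the eigenvalue of $\alpha$ divides $m_p$.

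\begin{lemma}\label{numerical}
Let $\alpha$ be an eigenform. Then $\sum_{p\in B(\alpha)}m_p^2\ge n^2$, and every intersection point of $\A$ has multiplicity less than $2n/3$.
\end{lemma}

\begin{proof}
The class $\eta_\alpha$ is invariant and orthogonal to every rational curve. By Lemma~\ref{coh},
\[
\eta_\alpha=\pi^*\Big(\delta\Lambda-\sum_p\nu_pE_p\Big),
\]
where $\Lambda$ is the class of a general line and $\delta,\nu_p$ are real. Intersecting with $C_p$ shows that $\nu_p\ge0$, with $\nu_p>0$ exactly when $p\in B(\alpha)$. Intersecting with the rational curve over $\widetilde L$, and using $\eta_\alpha^2=0$, we get
\begin{equation}\label{sums}
\sum_{p\in L}\nu_p=\delta\quad(L\in\A),\qquad\sum_p\nu_p^2=\delta^2.
\end{equation}
Since $\eta_\alpha\neq0$, we have $\delta>0$. Summing over all lines gives $n\delta=\sum_pm_p\nu_p$. The first assertion follows from the Cauchy--Schwarz inequality.

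Now fix an intersection point $q$. Let $r=n-m_q\ge1$ be the number of lines missing $q$, and let $m'_p$ be the number of these lines through $p$. Put $B'=B(\alpha)\setminus\{q\}$. For $p\in B'$ we have $m'_p\ge m_p-1\ge2$. Summing \eqref{sums} over the lines missing $q$, and then over the lines through $q$, gives
\begin{equation}\label{missing}
r\delta=\sum_{p\in B'}m'_p\nu_p\ge2\sum_{p\in B'}\nu_p\ge2m_q(\delta-\nu_q).
\end{equation}
Counting pairs of lines gives
\[
\sum_{p\in B'}(m'_p)^2\le2\sum_{p\in B'}m'_p(m'_p-1)\le2r^2.
\]
Cauchy--Schwarz, applied to the equality in \eqref{missing}, now yields $r^2\delta^2\le2r^2(\delta^2-\nu_q^2)$. Thus $\nu_q\le\delta/\sqrt2$. By \eqref{missing}, $r\ge(2-\sqrt2)m_q>m_q/2$, which says that $m_q<2n/3$.
\end{proof}

\begin{prop}\label{pair}
For any two eigenforms $\alpha,\beta$, possibly equal, there is a point $p\in B(\alpha)\cap B(\beta)$ with $m_p\in\{3,4,5\}$.
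\end{prop}

\begin{proof}
Suppose not. Put $u_p=\mathbf 1_{B(\alpha)}(p)+\mathbf 1_{B(\beta)}(p)$. Then $u_p=0$ if $m_p=2$, and $u_p\le1$ if $3\le m_p\le5$, and $u_p\le2$ if $m_p\ge6$. In each case
\[
u_pm_p^2\le3m_p(m_p-2).
\]
By Lemma~\ref{numerical}, (T4) applies. Using that lemma and $\sum_pm_p(m_p-1)=n(n-1)$, we obtain
\[
2n^2\le\sum_pu_pm_p^2\le3n(n-1)-3\sum_pm_p\le3n(n-1)-n(n+3)=2n^2-6n,
\]
a contradiction.
\end{proof}

\begin{cor}\label{orders}
The set of orders of the eigenvalues of $h^*$ on $V$ is contained in $\{3\}$, in $\{5\}$, or in $\{2,4\}$.
\end{cor}

\begin{proof}
If $\lambda$ is an eigenvalue on $V$, then $\lambda$ or $\bar\lambda$ is the eigenvalue of an eigenform. By Proposition~\ref{pair}, any two of the orders divide a common element of $\{3,4,5\}$.
\end{proof}

\section{The obstruction}

\begin{definition}
For an eigenform $\alpha$, let $I(\alpha)=\{i\in I:\alpha|_{D_i}=0\}$. We call $\alpha$ \emph{unobstructed} if $\eta_\alpha$ is a linear combination of the classes $[D_i]$ with $i\in I(\alpha)$.
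\end{definition}

\begin{lemma}\label{curve}
Let $f\colon F\to S$ be a morphism to a smooth connected curve with smooth completion $\bar S$, and let $\alpha\in f^*H^1(S)$ be an eigenform. Then $f$ extends to $X\to\bar S$, and $\alpha$ is the pullback of a holomorphic form on $\bar S$. If $S$ is affine, then $\alpha$ is unobstructed.
\end{lemma}

\begin{proof}
Morphisms of mixed Hodge structures are strict, so $\alpha\in f^*W_1H^1(S)=f^*H^1(\bar S)$. In particular $\bar S$ has positive genus, and so the rational map $X\dashrightarrow\bar S$ is a morphism. Comparing Hodge types gives $\alpha=f^*a$ with $a$ holomorphic. Hence $\eta_\alpha$ is a multiple of the class of a fiber. If $S$ is affine, the fiber over a point of $\bar S\setminus S$ is supported on $D$, and $\alpha$ restricts to zero on its components.
\end{proof}

\begin{prop}\label{necessary}
Each of the conditions \textup{(b)}, \textup{(c)}, \textup{(d)} of Theorem~\ref{A} implies that every eigenform is unobstructed.
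\end{prop}

\begin{proof}
Let $\alpha$ be an eigenform. For (d), apply Lemma~\ref{curve}.

Assume (b). This condition is invariant under quasi-isomorphism, so it holds in the Gysin model $A$ of $F$. The element $\alpha\bar\alpha\in A^2$ is a combination of the $[D_i]$, hence exact. Therefore $\langle\alpha,\alpha,\bar\alpha\rangle$ is defined and contains $0$. This means that there are $u,v\in A^1$ with
\[
du=\alpha\bar\alpha,\qquad dv=\alpha\alpha=0,\qquad \alpha u+v\bar\alpha\in dA^1\subseteq H^2(X).
\]
Let $u_i,v_i$ be the coefficients of $\epsilon_i$ in $u,v$. The component of $\alpha u+v\bar\alpha$ in $H^1(D_i)\epsilon_i$ must vanish, so
\[
u_i\,\alpha|_{D_i}-v_i\,\bar\alpha|_{D_i}=0.
\]
If $i\notin I(\alpha)$, the two restrictions are non-zero and of different Hodge types. Hence $u_i=0$. Thus $\alpha\bar\alpha=du=\sum_{i\in I(\alpha)}u_i[D_i]$, and $\alpha$ is unobstructed.

Assume (c). Since $\alpha\cup\bar\alpha=0$ in $H^2(F)$, we have $\alpha\in\RR^1_1(F)=\TC_1(\VV^1_1(F))$. By (T3), there is an admissible map $f\colon F\to S$ with $\alpha\in E:=f^*H^1(S)$. By Lemma~\ref{curve}, it suffices to show that $S$ is affine.

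Suppose that $S$ is projective, of genus $g\ge2$. Write $\alpha=f^*a$ with $a$ holomorphic. The class $a\cup\bar a$ spans $H^2(S)$ and pulls back to zero on $F$. So the cup product vanishes on the $2g$-dimensional space $E$, and
\[
E\subseteq\RR^1_{2g-1}(F)=\TC_1(\VV^1_{2g-1}(F)).
\]
The right side is a finite union of tangent spaces to subtori contained in $\VV^1_{2g-1}(F)$, and $E$ lies in one of them. Hence $f^*\Hom(\pi_1S,\C^*)=\exp E$ is contained in $\VV^1_{2g-1}(F)$. But by (T3), a general point $\rho$ of this torus has $\dim H^1(F,\C_\rho)=2g-2$. This is a contradiction.
\end{proof}

\section{Constructing fibrations}

\begin{lemma}\label{oneorder}
Suppose that every eigenform is unobstructed, and let $N$ be the order of an eigenvalue on $V$. Then there is a fibration $f\colon X\to\Sigma$ with a fiber supported on $D$, such that $f^*H^1(\Sigma)$ contains all eigenspaces $V_\lambda$ with $\lambda$ of order $N$.
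\end{lemma}

\begin{proof}
Choose $\lambda$ of order $N$ with $H^{1,0}(X)_\lambda\ne0$. Choose $\alpha$ general in this space, so that $\alpha|_{D_i}=0$ only when all of $H^{1,0}(X)_\lambda$ restricts to zero on $D_i$. Set
\[
W=\ker\Big(H^1(X)\to\bigoplus_{i\in I(\alpha)}H^1(D_i)\Big).
\]
This is a sub-Hodge structure defined over $\Q$, and it contains $H^{1,0}(X)_\lambda$. By hypothesis, $\eta_\alpha=[Z]$ for some $Z=\sum_{i\in I(\alpha)}c_iD_i$.

\emph{The fibration.} A holomorphic form $\beta\in W$ satisfies $\eta_\beta\cdot Z=0$. So $\alpha\wedge\beta=0$, by \eqref{wedge}. The Hodge structure $W$ defines a quotient abelian variety $T$ of the Albanese variety of $X$, and a morphism $\varphi\colon X\to T$ with $\varphi^*H^1(T)=W$. By what we just showed, the differential of $\varphi$ has generic rank one. Stein factorization gives a fibration $f\colon X\to\Sigma$ with $W\subseteq f^*H^1(\Sigma)$.

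For $i\in I(\alpha)$, all holomorphic $1$-forms on $T$ pull back to zero on $D_i$. So $D_i$ is contracted by $\varphi$, and is vertical for $f$. It follows that $W=f^*H^1(\Sigma)$.

\emph{A fiber in $D$.} Since $\alpha$ comes from $\Sigma$, the class $[Z]=\eta_\alpha$ is a positive multiple of the class of a fiber. So $Z$ is a non-zero combination of vertical curves, orthogonal to all vertical curves. By (T5), it is a combination of whole fibers. At least one fiber is therefore supported on $D$.

\emph{The eigenspaces.} Let $\beta\in H^{1,0}(X)_{\bar\lambda}$. Then $\alpha\wedge\beta$ is an invariant holomorphic $2$-form. It vanishes, because $H^2(X)^h$ has type $(1,1)$ by Lemma~\ref{coh}. By \eqref{wedge}, $\eta_\beta$ has degree zero on the fibers of $f$. It is non-negative on every curve, so it has degree zero on every vertical curve. Hence $\beta\in W$. As $W$ is stable under conjugation, it contains
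\[
V_\lambda=H^{1,0}(X)_\lambda\oplus\overline{H^{1,0}(X)_{\bar\lambda}}.
\]
Finally, $W$ and $h^*$ are defined over $\Q$, so $W$ contains all Galois conjugates of $V_\lambda$.
\end{proof}

\begin{prop}\label{structure}
Suppose that every eigenform is unobstructed. Then there are fibrations $f_j\colon X\to\Sigma_j$ for $1\le j\le s$, where $0\le s\le2$, with the following properties. Write $V_j=f_j^*H^1(\Sigma_j)$.
\begin{enumerate}
\item[(i)] Each $f_j$ has a fiber $\Phi_j=\sum_{i\in I}c_{ji}D_i$ supported on $D$.
\item[(ii)] $V=\bigoplus_jV_j$, and each $V_j$ is a non-zero sum of full eigenspaces of $h^*$.
\item[(iii)] If $s=2$, the product $V_1\otimes V_2\to H^2(X)$ is injective, and its image meets $H^2(X)^h$ only in $0$.
\end{enumerate}
\end{prop}

\begin{proof}
If $V=0$, take $s=0$. If one of the fibrations of Lemma~\ref{oneorder} has $f^*H^1(\Sigma)=V$, take $s=1$. Otherwise, by Corollary~\ref{orders}, the orders that occur are exactly $2$ and $4$. Let $f_1$ and $f_2$ be the corresponding fibrations.

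If $(f_1,f_2)\colon X\to\Sigma_1\times\Sigma_2$ had one-dimensional image, then $f_2$ would be constant on the connected fibers of $f_1$. This would give $V_2\subseteq V_1$, and so $V_1=V$, which we have excluded. Hence $(f_1,f_2)$ is surjective, and it induces an injection on cohomology. By the K\"unneth formula, $V_1\cap V_2=0$ and $V_1\otimes V_2\to H^2(X)$ is injective.

It follows that $V_1$ is exactly the $(-1)$-eigenspace, and that $V_2$ is the sum of the eigenspaces for $\pm\sqrt{-1}$. The eigenvalues on $V_1\otimes V_2$ are then $\pm\sqrt{-1}$, which completes the proof of (iii).
\end{proof}

\section{Proving formality}

\begin{prop}\label{sufficient}
If every eigenform is unobstructed, then $F$ is $1$-formal.
\end{prop}

\begin{proof}
Take the fibrations of Proposition~\ref{structure}, and let $A$ be the Gysin model of $F$. We construct a bijection
\[
\Flat(A,\g)\cong\Flat(H^*(A),\g)
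\]
that is natural in the Lie algebra $\g$. By Yoneda's lemma this gives $\h(A)\cong\h(H^*(A))$, and (T2) finishes the proof.

\emph{Step 1: the equations.} Write an element of $A^1\otimes\g$ as $\theta+\sum_i\epsilon_i\otimes y_i$, with $\theta\in V\otimes\g$. By (T1), it is flat if and only if
\begin{align}
\textstyle\sum_i[D_i]\otimes y_i+\frac12[\theta,\theta]&=0,\tag{F1}\\
[\theta|_{D_i},y_i]&=0\quad\text{for all }i,\tag{F2}\\
[y_i,y_l]&=0\quad\text{whenever }D_i\cap D_l\ne\emptyset.\tag{F3}
\end{align}
Next, $H^1(A)$ is the space of closed elements of $A^1$, and $dA^1=H^2(X)^h$ by Lemma~\ref{coh}. So $\theta+\sum_i\epsilon_i\otimes x_i$ defines an element of $\Flat(H^*(A),\g)$ if and only if
\begin{align}
\textstyle\sum_i[D_i]\otimes x_i&=0\quad\text{and}\quad[\theta,\theta]\in H^2(X)^h\otimes\g,\tag{H1}\\
[\theta|_{D_i},x_i]&=0\quad\text{for all }i,\tag{H2}\\
[x_i,x_l]&=0\quad\text{whenever }D_i\cap D_l\ne\emptyset.\tag{H3}
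\end{align}

\emph{Step 2: the change of variables.} Write $\theta=\sum_j\theta_j$, with $\theta_j\in V_j\otimes\g$. Let $\g_j\subseteq\g$ be the subalgebra generated by the coefficients of $\theta_j$ in a basis of $V_j$. For $j>s$ put $\theta_j=0$ and $\g_j=0$. Since $f_j^*H^2(\Sigma_j)$ is spanned by $[\Phi_j]\neq0$, there is for each $j\le s$ a unique $z_j\in\g_j$ with
\[
\tfrac12[\theta_j,\theta_j]=[\Phi_j]\otimes z_j.
\]
Define
\[
x_i=y_i+\sum_{j\le s}c_{ji}z_j.
\]
The $z_j$ depend only on $\theta$. So $(\theta,y)\mapsto(\theta,x)$ is a bijection of $A^1\otimes\g$, natural in $\g$. We show that it carries the solutions of (F1)--(F3) exactly onto the solutions of (H1)--(H3).

\emph{Step 3: the first equations.} Equation (F1) reads
\[
\sum_i[D_i]\otimes x_i+[\theta_1,\theta_2]=0.
\]
By property (iii), (F1) and (H1) are therefore both equivalent to
\begin{equation}\label{first}
\sum_i[D_i]\otimes x_i=0\qquad\text{and}\qquad[\g_1,\g_2]=0.
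\end{equation}
Assume \eqref{first} from now on.

\emph{Step 4: the second equations.} The restriction $V\to H^1(D_i)$ is equivariant, and different $V_j$ have no eigenvalue in common. So (F2) holds if and only if $[\theta_j|_{D_i},y_i]=0$ for all $i$ and $j$. The map $V_j\to H^1(D_i)$ is zero if $D_i$ is vertical for $f_j$, and injective if it is horizontal. Hence (F2) says that $y_i$ centralizes $\g_j$ whenever $D_i$ is horizontal for $f_j$. Likewise, (H2) says that
\begin{equation}\label{second}
x_i\text{ centralizes }\g_j\text{ whenever $D_i$ is horizontal for $f_j$.}
\end{equation}
For such $i$ and $j$ we have $c_{ji}=0$. So $x_i-y_i$ lies in $\g_{3-j}$, which centralizes $\g_j$ by \eqref{first}. Thus (F2) and (H2) are equivalent. Assume them from now on.

\emph{Step 5: the third equations.} Suppose that $D_i$ meets $D_l$. The $z_j$ commute with each other, so
\[
[y_i,y_l]=[x_i,x_l]-\sum_{j\le s}\,[z_j,\;c_{ji}x_l-c_{jl}x_i].
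\]
It suffices to prove, for each $j$, that $c_{ji}x_l-c_{jl}x_i$ centralizes $\g_j$.

Let $\tau\colon\g\to\C$ be any linear functional that vanishes on the centralizer of $\g_j$. Put $r_a=\tau(x_a)$ for $a\in I$. The divisor $R=\sum_ar_aD_a$ has class zero by \eqref{first}, and it is vertical for $f_j$ by \eqref{second}. By (T5), it is a combination of whole fibers of $f_j$. We check that $c_{ji}r_l-c_{jl}r_i=0$.
\begin{itemize}
\item If $D_i$ and $D_l$ both lie in $\Phi_j$, then $(r_i,r_l)$ is a multiple of $(c_{ji},c_{jl})$.
\item If neither lies in $\Phi_j$, then $c_{ji}=c_{jl}=0$.
\item If exactly one does, say $D_i$, then $D_l$ meets the fiber $\Phi_j$ without lying in it. So $D_l$ is horizontal, and $c_{jl}=r_l=0$.
\end{itemize}
Since $\tau$ was arbitrary, $c_{ji}x_l-c_{jl}x_i$ centralizes $\g_j$. Thus $[y_i,y_l]=[x_i,x_l]$, and (F3) is equivalent to (H3).
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

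\begin{proof}[Proof of Theorem~\ref{A}]
First let $\ell=3$. Condition (a) implies (b), because Massey products of degree-one classes on a $1$-formal space contain zero. It implies (c) by (T3). By Proposition~\ref{necessary}, each of (b), (c), (d) implies that all eigenforms are unobstructed.

If all eigenforms are unobstructed, then (a) holds by Proposition~\ref{sufficient}. Condition (d) also holds, by Proposition~\ref{structure}. Indeed, each $V_\lambda$ lies in some $V_j$. The open subset $S_j=f_j(F)$ of $\Sigma_j$ omits the point under $\Phi_j$, so it is affine.

Now let $\ell>3$, and let $F'\subset F$ be the Milnor fiber of a generic $3$-dimensional slice. Conditions (a), (b), (c) depend only on $\pi_1(F)=\pi_1(F')$. Condition (d) passes from $F$ to $F'$ by restriction.

Conversely, suppose that $F'$ satisfies (d). By the above, it does so with the maps $f_j\colon F'\to S_j$. These are admissible, since the $S_j$ are affine of positive genus. By (T3), the component of $\VV^1_1(F')=\VV^1_1(F)$ defined by $f_j$ is also defined by an admissible map $f\colon F\to S$. Comparing dimensions and general twisted Betti numbers gives $b_1(S)=b_1(S_j)$ and $\chi(S)=\chi(S_j)$. So $b_2(S)=0$, and $S$ is affine. Comparing tangent spaces gives $f^*H^1(S)=f_j^*H^1(S_j)$. Thus $F$ satisfies (d).
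\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume that $\ell=3$.

(1) Let $F$ be $1$-formal, with $V\ne0$. All eigenforms are unobstructed, so Proposition~\ref{structure} applies. Choose an eigenform $\alpha_j$ in each $V_j$. Since $s\le2$, Proposition~\ref{pair} gives a point $p$ with $m_p\in\{3,4,5\}$ such that every $\alpha_j|_{C_p}$ is non-zero. So $C_p$ is horizontal for every $f_j$, and each $V_j$ injects into $H^1(C_p)$. Different $V_j$ have no common eigenvalue, so $V$ injects equivariantly into $H^1(C_p)$. By \eqref{local}, $\Delta$ divides $P_{m_p}$.

A primitive cube root of unity is a simple root of $P_3$, and is not a root of $P_4$ or $P_5$. Hence $e_3\le1$.

(2) We lift the pencil to $F$, extending the construction in \cite{Zu,Su26} to non-reduced multinets. Divide the multiplicities by their greatest common divisor, which is prime to $k$. They are then all congruent modulo $k$ to one integer $c$ prime to $k$, with $1\le c<k$. By (T6), we can write $Q_j=a_jQ_1+b_jQ_2$. Moreover
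\[
Q_1\cdots Q_k=Q^cG^k,\qquad\text{where } G=\prod_H\ell_H^{(w_H-c)/k}.
\]
We obtain a non-constant morphism
\[
\psi=\Big(\frac{Q_1}G,\frac{Q_2}G\Big)\colon F\longrightarrow
S=\Big\{(u,v)\in\C^2:\prod_{j=1}^k(a_ju+b_jv)=1\Big\}.
\]
The functions $Q_j/G$ are homogeneous of degree $cn/k$. So $\psi\circ h=\zeta\psi$, where $\zeta=e^{2\pi ic/k}$ has order $k$.

The curve $S$ is smooth and affine. Its completion $\bar S$ is a cyclic $k$-fold cover of $\PP^1$, totally ramified at $k$ points and unramified elsewhere, and multiplication by $\zeta$ generates the deck group. So $\psi^*H^1(\bar S)$ is an invariant subspace of $V$ on which $h^*$ has characteristic polynomial $P_k$. In particular, $P_k$ divides $\Delta$. The stated formula for $b_1(F)$ is thus equivalent to $\Delta=P_k$.

If $\Delta=P_k$, then $V\subseteq\psi^*H^1(S)$, and $F$ is $1$-formal by Theorem~\ref{A}. Conversely, if $F$ is $1$-formal, then (1) gives $P_k\mid\Delta\mid P_{k'}$ for some $k'\in\{3,4,5\}$. Then $k$ divides $k'$. Since $k\ge3$, we get $k=k'$ and $\Delta=P_k$.

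For $k=3$, Corollary~\ref{orders} gives $\Delta=P_3^{\,e_3}$. So $\Delta=P_3$ if and only if $e_3=1$.

(3) Suppose that $F$ is $1$-formal. Let $\psi\colon F\to S$ and $\psi'\colon F\to S'$ be the maps attached to the two multinets. By the proof of (2),
\[
\psi^*H^1(\bar S)=V=\psi'^*H^1(\bar S')\ne0.
\]
So some non-zero holomorphic $1$-form is pulled back by both maps. The rational functions $Q_1/Q_2$ and $Q_1'/Q_2'$ then have pointwise proportional differentials. The general members of both pencils are irreducible, so the pencils coincide. Two lines are in the same class exactly when they lie in the same member of the pencil. Hence the partitions coincide, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(1) Recall that $\A(m,m,\ell)$ is defined by $\prod_{i<j}(z_i^m-z_j^m)$, and that $\A(m,1,\ell)$ is obtained from it by adding the coordinate hyperplanes. The Hessian arrangement consists of the twelve lines in the four triangles of the pencil spanned by $z_1^3+z_2^3+z_3^3$ and $z_1z_2z_3$.

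By Corollary~\ref{orders}, only eigenvalues of prime power order occur on $V$. For these one has $e_{p^r}\le\beta_p(\A)$ \cite[Thm.~11.3]{PS10}. So if all $\beta_p(\A)$ vanish, then $\Delta=1$ and $F$ is $1$-formal. By \cite[Thm.~1.2]{MPP}, the reflection arrangements of rank at least $3$ with some $\beta_p\neq0$ are the following, and only the listed $\beta_p$ are non-zero:
\[
\begin{array}{ll}
\A(m,m,3)\text{ with }3\mid m,&\beta_3=2;\\
\A(m,m,3)\text{ with }m\ge2,\ 3\nmid m,&\beta_3=1;\\
\A(m,1,3)\text{ with }m\equiv1\pmod 3,&\beta_3=1;\\
\A(m,m,4),&\beta_3=1;\\
\text{the Hessian arrangement},&\beta_2=2.
\end{array}
\]
Moreover, $e_3=\beta_3$ for reflection arrangements \cite[Thm.~1.1]{MPP}. In the first row, $F$ is therefore not $1$-formal, by Theorem~\ref{B}(1).

For the next three rows, put $q_{ij}=z_i^m-z_j^m$. The standard $3$-multinets on these arrangements correspond to the respective identities
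\begin{gather*}
q_{12}+q_{23}+q_{31}=0,\\
z_3^mq_{12}+z_1^mq_{23}+z_2^mq_{31}=0,\\
q_{12}q_{34}-q_{13}q_{24}+q_{14}q_{23}=0.
\end{gather*}
All their multiplicities are congruent to $1$ modulo $3$. Since $e_3=1$, Theorem~\ref{B}(2) shows that $F$ is $1$-formal.

For the Hessian arrangement, the four triangles form a $4$-net, so $P_4\mid\Delta$. The bounds $e_2,e_4\le\beta_2=2$ and Corollary~\ref{orders} give $\Delta\mid P_4$. So $F$ is $1$-formal, by Theorem~\ref{B}(2). In rank $3$, $1$-formality implies formality.

(2) Under this hypothesis on multiplicities, $e_3=\beta_3(\A)$, and $\A$ supports a $3$-net whenever $\beta_3(\A)\ne0$ \cite[Thm.~1.6]{PS17}. Apply Theorem~\ref{B}(2).

(3) Again $e_3=\beta_3(\A)$. By Proposition~\ref{pair} and \eqref{local}, every eigenvalue on $V$ has order $3$. If $\beta_3=0$, then $\Delta=1$ and $F$ is $1$-formal. If $\beta_3=1$, apply (2). If $\beta_3\ge2$, apply Theorem~\ref{B}(1).
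\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} D. Arapura, \emph{Geometry of cohomology support loci for local systems I}, J. Algebraic Geom. 6 (1997), 563--597.
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{BMPP} B. Berceanu, D. A. M\u acinic, \c S. Papadima, C. R. Popescu, \emph{On the geometry and topology of partial configuration spaces of Riemann surfaces}, Algebr. Geom. Topol. 17 (2017), 1163--1188.
\bibitem{Be} R. Bezrukavnikov, \emph{Koszul DG-algebras arising from configuration spaces}, Geom. Funct. Anal. 4 (1994), 119--135.
\bibitem{BW} N. Budur, B. Wang, \emph{Cohomology jump loci of quasi-projective varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 227--236.
\bibitem{DP} A. Dimca, \c S. Papadima, \emph{Finite Galois covers, cohomology jump loci, formality properties, and multinets}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 10 (2011), 253--268.
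\bibitem{DPS} A. Dimca, \c S. Papadima, A. I. Suciu, \emph{Topology and geometry of cohomology jump loci}, Duke Math. J. 148 (2009), 405--457.
\bibitem{FY} M. Falk, S. Yuzvinsky, \emph{Multinets, resonance varieties, and pencils of plane curves}, Compos. Math. 143 (2007), 1069--1088.
\bibitem{La} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003), 358--396.
\bibitem{Mc} D. A. M\u acinic, \emph{Cohomology rings and formality properties of nilpotent groups}, J. Pure Appl. Algebra 214 (2010), 1818--1826.
\bibitem{MPP} D. A. M\u acinic, \c S. Papadima, C. R. Popescu, \emph{Modular equalities for complex reflection arrangements}, Doc. Math. 22 (2017), 135--150.
\bibitem{Eig} \emph{Monodromy eigenvalues of Milnor fibers for line arrangements}, preprint, arXiv:2609.06416 (2026).
\bibitem{Mo} J. W. Morgan, \emph{The algebraic topology of smooth algebraic varieties}, Publ. Math. IH\'ES 48 (1978), 137--204.
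\bibitem{PS09} \c S. Papadima, A. I. Suciu, \emph{Geometric and algebraic aspects of $1$-formality}, Bull. Math. Soc. Sci. Math. Roumanie 52 (2009), 355--375.
\bibitem{PS10} \c S. Papadima, A. I. Suciu, \emph{The spectral sequence of an equivariant chain complex and homology with local coefficients}, Trans. Amer. Math. Soc. 362 (2010), 2685--2721.
\bibitem{PS17} \c S. Papadima, A. I. Suciu, \emph{The Milnor fibration of a hyperplane arrangement: from modular resonance to algebraic monodromy}, Proc. London Math. Soc. 114 (2017), 961--1004.
\bibitem{Su16} A. I. Suciu, \emph{Around the tangent cone theorem}, arXiv:1502.02279.
\bibitem{Su26} A. I. Suciu, \emph{Hyperplane arrangements with non-formal Milnor fibers}, arXiv:2603.07301 (2026).
\bibitem{Su26b} A. I. Suciu, \emph{Formality of finite abelian covers and Jordan blocks of the monodromy}, arXiv:2611.25421 (2026).
\bibitem{Zu} H. Zuber, \emph{Non-formality of Milnor fibres of line arrangements}, Bull. London Math. Soc. 42 (2010), 905--911.
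\end{thebibliography}
\end{document}
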